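\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf E\,}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ii}{\mathrm i}
\newcommand{\W}{\mathbf W}
\newcommand{\RR}{\mathbf R}
\newcommand{\M}{\mathbf M}
\newcommand{\B}{\mathbf B}
\newcommand{\DD}{\mathbf D}
\newcommand{\ba}{\mathbf a}
\newcommand{\bS}{\mathbb S}
\newcommand{\bI}{\mathbb I}
\newcommand{\bJ}{\mathbb J}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fe}{\mathfrak e}
\newcommand{\eps}{\varepsilon}
\newcommand{\vk}{\varkappa}
\newcommand{\pw}{\partial_w}
\newcommand{\pz}{\partial_z}

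\title{\bf Optimal Total Variation Bounds for Expected Spectral Distributions of Real Wigner Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\mathbf X$ be a real symmetric $n\times n$ matrix whose entries on and above the diagonal are independent and centred, with unit variance off the diagonal and bounded fourth moments. We show that the difference between the expected spectral distribution of $n^{-1/2}\mathbf X$ and the semi-circular law, smoothed on the scale $n^{-1}$, has total variation $O(n^{-1})$ on the whole real line. If the diagonal entries have smooth densities, no smoothing is needed. The rate is optimal. It was previously known for the Kolmogorov distance, under stronger moment conditions. The total variation bound fails for complex Hermitian matrices.
\end{abstract}

\section{Introduction}

Let $X_{jk}$, $1\le j\le k\le n$, be independent real random variables, whose laws may depend on $n$, and put $X_{kj}=X_{jk}$. We assume that
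\begin{equation}\label{mom}
\E X_{jk}=0,\quad \E X_{jk}^4\le\mu_4\quad(j\le k),\qquad \E X_{jk}^2=1\quad(j<k).
\end{equation}
Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $\W=n^{-1/2}(X_{jk})$ and let $F_n(x)=n^{-1}\E\#\{j:\lambda_j\le x\}$. Let $G$ be the semi-circular law, with density $g(x)=\frac1{2\pi}\sqrt{(4-x^2)_+}$. We identify distribution functions with measures.

Most work on the rate of convergence of $F_n$ concerns $\Delta_n=\sup_x|F_n(x)-G(x)|$. The order $n^{-1/2}$ is proved in \cite{BMT}, the order $n^{-2/3}$ under a Poincar\'e inequality in \cite{BGT}, and the order $n^{-1}$ for the GUE in \cite{GT05}. For sub-exponential entries, the rigidity theorem of Erd\H os, Yau and Yin \cite{EYY} gives $n^{-1+o(1)}$. G\"otze and Tikhomirov \cite{GT14} obtained the optimal bound $\Delta_n\le Cn^{-1}$ for entries with four moments and $|X_{jk}|\le Dn^{1/4}$, and hence for entries with eight moments. They later reduced eight to $4+\delta$ in \cite{GT15}; see also \cite{GNTT}. With four moments, G\"otze, Naumov and Tikhomirov \cite{GNT} have the bound $n^{-1}\log^{12}n$, which holds for the random spectral distribution as well.

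Less is known for stronger distances. Maltsev and Schlein \cite{MS} proved pointwise convergence of the density of $F_n$ in the bulk for Hermitian matrices with smooth entries. For real matrices with smooth sub-Gaussian entries, Landon and Sosoe \cite{LS} indicate how to find the $n^{-1}$ term of $\int f\,dF_n$ for a fixed $f\in H^{1/2+\delta}$ supported in the bulk.

A bound for $\Delta_n$ controls $\int f\,d(F_n-G)$ by the variation of $f$, so it gives nothing for a function which oscillates $n$ times. Our main result replaces the variation by the supremum norm, for all $f$ that are smooth on the scale $n^{-1}$.

\begin{thm}\label{main}
Assume \eqref{mom}. There is a constant $C=C(\mu_4)$ such that, for all $n$ and all bounded $f\in C^6(\mathbb R)$,
\[
\Big|\int f\,dF_n-\int f\,dG\Big|\le\frac Cn\Big(\|f\|_\infty+n^{-6}\|f^{(6)}\|_\infty\Big).
\]
\end{thm}

The derivative cannot be omitted in general, because $F_n$ is atomic when the entries are discrete. It can be omitted as soon as the $n$ diagonal entries are smooth.

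\begin{thm}\label{tv}
Assume \eqref{mom}. Suppose that each $X_{jj}$ has a positive density $\phi_j\in C^6(\mathbb R)$ with
\begin{equation}\label{smooth}
\int|\phi_j^{(k)}/\phi_j|^{200}\phi_j\,dx\le D_0,\qquad k=1,\dots,6.
\end{equation}
Then there is a constant $C=C(\mu_4,D_0)$ such that
\[
\sup_{A\ \mathrm{Borel}}|F_n(A)-G(A)|\le Cn^{-1}.
\]
\end{thm}

Condition \eqref{smooth} holds, for instance, for Student laws and for any law convolved with a Gaussian. The off-diagonal entries may be discrete.

\begin{cor}\label{kol}
Under \eqref{mom} alone, $\Delta_n\le C(\mu_4)n^{-1}$.
\end{cor}

\begin{rem}
(a) For the GOE, $n(F_n'-g)\to-(4\pi^2g)^{-1}$ locally uniformly in $(-2,2)$; see \cite{Sh} or \cite[Theorem 2.14]{LS}. Hence the order $n^{-1}$ is optimal. In general the $n^{-1}$ correction to $F_n$ is a non-constant affine function of the fourth moment \cite{KKP}, so $C$ cannot be bounded in terms of a lower moment.

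(b) For the GUE, $F_n'-g=\pm(4\pi^3ng^2)^{-1}\cos(2\pi nG)+O(n^{-2})$ in the bulk \cite{Sh,LS}. Since $g^{-2}$ is not integrable, both theorems are false for complex Hermitian matrices.

(c) We do not claim that \eqref{smooth} is minimal. We have not decided whether an absolutely continuous component suffices.
\end{rem}

Both theorems follow from a bound for the Stieltjes transform below the eigenvalue spacing. Write $h=n^{-1}$, $\RR(z)=(\W-z)^{-1}$ and $m(z)=h\Tr\RR(z)$. Let $s(z)$ be the Stieltjes transform of $G$, so that $1+zs+s^2=0$. For $|x|<2$ put
\[
\rho=\pi g(x)=\sqrt{1-x^2/4},\qquad N=n\rho^3,\qquad v_0=(n\rho)^{-1}.
\]
Up to constants, $v_0$ is the spacing at $x$, and $N$ counts the eigenvalues between $x$ and the nearer edge.

Under \eqref{mom} the matrix $\W$ may have entries of order one with probability much larger than $h$. We shall condition on them, which leads to the following class. Fix a small $\eps>0$, a constant $C_0$ and a set $\bS\subset\{1,\dots,n\}$. Put $K=|\bS|+1$, $\tau_j=\sqrt\rho/K$ for $j\in\bS$, and $\tau_j=1$ otherwise. A real symmetric matrix $\W$ with independent entries is \emph{admissible} if the block $\B=\W_{\bS\bS}$ is deterministic and, for $(i,l)\notin\bS^2$ and $\tau=\tau_i\tau_l$,
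\begin{equation}\label{adm}
|W_{il}|\le\eps\tau,\quad |\E W_{il}|\le \frac{C_0h^2}{\tau^{3}},\quad \E W_{il}^4\le C_0h^2,\quad |\E W_{il}^2-h|\le \frac{C_0h^2}{\tau^{2}}.
\end{equation}
The last condition is imposed only for $i\ne l$. Let $\|\cdot\|_p$ be the $L^p$ norm of a random variable and let $\mathbf E_i$ be integration over $W_{ii}$. A \emph{weight} is a real function $H$ of the diagonal entries such that
\begin{equation}\label{weight}
\|H\|_{30}+n\|\mathbf E_i(W_{ii}H)\|_{30}+n\|\mathbf E_i(W_{ii}^2|H|)\|_{30}\le C_1,\qquad i\notin\bS.
\end{equation}
In particular $H=1$ is a weight.

\begin{thm}\label{st}
There are absolute constants $\eps,A_0>0$, and a constant $C=C(C_0,C_1)$, with the following property. Let $n\ge C$, $K\le\log n$ and $N\ge A_0K^2$. Let $\W$ be admissible and let $H$ be a weight. Then, for $0<v\le h$,
\[
\big|\E H(\im m(x+\ii v)-\rho)\big|\le \frac{CK^C}{(nv)^{5}}\,\vartheta(x),\qquad
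\vartheta(x)=\frac1{n\rho}\Big(1+\sum_t\frac{|t^2-tx/2|}{1+t^2-tx}\Big)+\frac{\rho}{N^{25/24}},
\]
where $t$ runs over the eigenvalues of $\B$.
\end{thm}

From now on $a\lesssim b$ means $a\le CK^Cb$.

\subsection{Sketch of the Proof}

\noindent{\bf 1.} In Sections \ref{s2}--\ref{s4} we deduce the main results from Theorem \ref{st}. No estimate is needed near or beyond $\pm2$, because $F_n$ and $G$ have the same total mass.

\noindent{\bf 2.} In Section \ref{s5} we bound the moments of resolvent entries. We use the continuity argument of \cite{EYY}, the descent in $v$ of Cacciapuoti, Maltsev and Schlein \cite{CMS}, also used in \cite{GT14}, the separation of large entries of \cite{Ag,GNT}, and a recursive moment estimate as in \cite{LeS}. A cumulant expansion in the manner of \cite{KKP} gives the loop equations of the GOE with an error of order $h$. The large entries add a further term to these equations. An identity coming from infinitesimal rotations turns it into a real shift and dilation of the semi-circle.

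\noindent{\bf 3.} In Section \ref{s6} we apply the loop equations to $\det(\W-w)/\det(\W-z)$. Bourgade and Huang \cite{BH} showed that ratios of this kind linearize the loop equations, and used this to characterize the sine and Airy processes; see \cite{DL} for the classical ensembles. We use their idea quantitatively. The expected ratio solves three linear differential equations up to small errors.

\noindent{\bf 4.} The stability of this system is proved in the Appendix. The solutions which oscillate with the period of the spacing grow like $|w-z|^2$ along $w=\bar z$, whereas the ratio has modulus one there. Following them over $N^{2/3}$ spacings bounds their amplitude by $N^{-4/3}$ plus the error of the loop equations. This is summable up to the edge.

\section{Bounds for the Total Variation Distance via Stieltjes Transforms}\label{s2}

\begin{lem}\label{smo}
Let $F$ be a probability measure and let $\mathcal U(x,v)$ be the imaginary part of its Stieltjes transform at $x+\ii v$. Let $f_0$ be integrable and let $I$ be open. If
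\[
|\mathcal U(x,v)-\pi f_0(x)|+h^6|\partial_x^6\mathcal U(x,v)|\le\theta(x)(h/v)^5,\qquad x\in I,\ 0<v\le h,
\]
then $|F-f_0\,dx|(I)\le C\int_I\theta\,dx$.
\end{lem}

\begin{proof}
Put $\psi(y)=\mathcal U(x,hy)-\pi f_0(x)$. Since $\mathcal U$ is harmonic, $|\psi|+|\psi^{(6)}|\le\theta y^{-5}$ on $(0,1]$. Interpolation on $[\frac12,1]$ gives $|\psi^{(k)}(1)|\le C\theta$ for $k\le5$. The remainder in Taylor's formula at $1$ is at most $\theta\int_y^1(y'-y)^5y'^{-5}dy'\le\theta$. Hence $|\psi|\le C\theta$. As $v\to0$, the measures $\pi^{-1}\mathcal U\,dx$ converge weakly to $F$, and the variation on an open set is lower semicontinuous.
\end{proof}

We shall also use that, uniformly in $\B$,
\begin{equation}\label{int}
\int_{\{N\ge1\}}\vartheta(x)\,dx\le CKh.
\end{equation}
Indeed, put $x=2\cos\theta$, so that $|dx|=2\rho\,d\theta$. The summand in $\vartheta$ equals $\frac12\big|1+\frac{t^2-1}{1+t^2-2t\cos\theta}\big|$, and by Poisson's formula its integral over $(0,\pi)$ is at most $\pi$. For the last term of $\vartheta$, note that $\rho\,|dx|\le Ch\,|dN|$ near the edges.

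\section{Proof of Theorems \ref{main} and \ref{tv}}\label{s3}

We may assume that $n$ is large. Fix a smooth $\chi:\mathbb R\to[0,1]$, with compact support in $(-1,1)$, equal to $1$ on $[-\frac12,\frac12]$. Put $\varphi_1(y)=\chi(y)y_+^5/5!$. Then $\varphi_1^{(6)}=\delta_0-\varphi_0$ with $\varphi_0\in C_c^\infty(-1,1)$, and
\[
f(x)=\int f(x+hy)\varphi_0(y)\,dy+h^6\int f^{(6)}(x+hy)\varphi_1(y)\,dy.
\]
Both kernels are linear combinations of probability densities $\varphi$ on $[-1,1]$ for which $\varphi^{(6)}$ is a finite measure. For Theorem \ref{main}, fix such a $\varphi$ and let $\widetilde F$ be the convolution of a measure $F$ with $n\varphi(n\,\cdot)$. For Theorem \ref{tv}, put $\widetilde F=F$. In both cases we must prove that $|\widetilde F_n-\widetilde G|(\mathbb R)\le Ch$.

\subsection{Conditioning}
Multiply the law of each $W_{jj}$ by $\chi(W_{jj}/\eps)^{1200}$ and normalize. This changes the law of $\W$ by $O(h)$ in total variation. It preserves \eqref{smooth} on the support of the new density, with another constant.

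Let $\mathcal B$ be the set of pairs $i<l$ with $|W_{il}|>\eps$, and let $\bS$ be the set of indices occurring in these pairs. The number $|\mathcal B|$ is a sum of independent indicators with mean at most $\mu_4\eps^{-4}$. Hence $\E e^{K}\le C$ and $\Pr\{K>\log n\}\le Ch$. Condition on $\mathcal B$ and on the off-diagonal entries of $\W_{\bS\bS}$, and let $F$ be the conditional expected spectral distribution. It suffices to prove, for $K\le\log n$, that
\begin{equation}\label{goal}
|\widetilde F-\widetilde G|(\mathbb R)\lesssim h.
\end{equation}

Let $I_k=\{x:2^{-k-2}<\rho(x)<2^{-k+1}\}$, for those $k\ge0$ with $n8^{-k-3}\ge A_0K^2$. On the $h$-neighbourhood of $I_k$ we have $\rho\ge2^{-k-3}$. Let $\mathcal A_k$ be the event that $|W_{jl}|\le\eps2^{-(k+3)/2}/K$ for all $j\in\bS$, $l\notin\bS$. Then $\Pr(\mathcal A_k^c)\lesssim4^kh$. Given $\mathcal A_k$ and the diagonal of $\W_{\bS\bS}$, the entries remain independent. By Markov's inequality $\W$ is then admissible, with $C_0=C_0(\mu_4)$, for all $x$ in that neighbourhood. Let $F_{(k)}$ and $F_{(k)}^c$ be the expected spectral distributions given $\mathcal A_k$ and $\mathcal A_k^c$.

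\subsection{Estimation on the Sets $I_k$}
We apply Lemma \ref{smo} to $\widetilde F_{(k)}$ on $I_k$, with $f_0$ the density of $\widetilde G$.

For Theorem \ref{main}, the functions $\mathcal U$ and $h^6\partial_x^6\mathcal U$ are the integrals of $\E\im m(x-hy+\ii v)$ against $\varphi$ and $\varphi^{(6)}$. Moreover $\int\rho(x-hy)\varphi^{(6)}(dy)=O(h/\rho)$. Thus Theorem \ref{st} with $H=1$ gives the hypothesis of the lemma, with $\theta$ an average of shifts of $CK^C\vartheta$.

For Theorem \ref{tv}, put
\[
H_r^{\mathbb A}=\frac{d^r}{dy^r}\Big|_{y=0}\prod_{j\in\mathbb A}\frac{\phi_j(X_{jj}+yn^{-1/2})}{\phi_j(X_{jj})},\qquad r\le6,
\]
and omit $\mathbb A$ when it is the full index set. This is a polynomial of weighted degree $r$ in the sums $n^{-p/2}\sum_{j\in\mathbb A}(\log\phi_j)^{(p)}(X_{jj})$. Rosenthal's inequality for $p=1$ and Minkowski's inequality for $p\ge2$ give $\|H_r^{\mathbb A}\|_{30}\le C$. For $i\in\mathbb A$, Leibniz's rule gives
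\[
H_r^{\mathbb A}=\sum_p\binom rpn^{-p/2}\frac{\phi_i^{(p)}}{\phi_i}(X_{ii})H_{r-p}^{\mathbb A\setminus\{i\}}.
\]
Therefore $H_r^{\bS^c}$ is a weight. A real shift of $z$ is a shift of the diagonal, and $\E H_6=0$. Hence
\[
h^6\partial_x^6\mathcal U=\E H_6(\im m-\rho)=\sum_r\binom6r\E H^{\bS}_{6-r}H_r^{\bS^c}(\im m-\rho).
\]
We apply Theorem \ref{st} conditionally on $\B$. This gives the hypothesis of the lemma, with $\theta$ a weighted average of $CK^C\vartheta$ over $\B$.

In both cases $\theta$ does not depend on $k$, and the $I_k$ have bounded overlap. By \eqref{int},
\[
\sum_k|\widetilde F_{(k)}-\widetilde G|(I_k)\lesssim h.
\]
The minor of $\W$ obtained by deleting $\bS$ is independent of $\mathcal A_k$. By interlacing, $\widetilde F^c_{(k)}(I_k)\le\widetilde F_{(k)}(I_k)+CKh$. Consequently
\[
|\widetilde F-\widetilde G|(I_k)\le2|\widetilde F_{(k)}-\widetilde G|(I_k)+C\Pr(\mathcal A_k^c)(8^{-k}+Kh).
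\]
Summing over $k$, we get $|\widetilde F-\widetilde G|(I)\lesssim h$ for $I=\bigcup I_k$. Finally, $\widetilde G(I^c)\lesssim h$ and $\widetilde F(I^c)\le\widetilde G(I^c)+|\widetilde F-\widetilde G|(I)$. This proves \eqref{goal} and both theorems.\qed

\section{Proof of Corollary \ref{kol}}\label{s4}
Enclose the indicator of $(-\infty,x]$ between two smooth functions with values in $[0,1]$, which agree with it outside $[x-h,x+h]$ and have sixth derivatives $O(n^6)$. Apply Theorem \ref{main} to both, and use that $g$ is bounded.\qed

\section{Resolvent Matrices and Quadratic Forms}\label{s5}

We work under the conditions of Theorem \ref{st}; in particular $h\le\rho^3$. In this section $z=x+\ii v$ with $h\le v\le1$, and we put $\Theta=|z^2-4|^{1/2}$ and $P=1+zm+m^2$. A superscript $(\bJ)$ means that the rows and columns in $\bJ$ are deleted. Traces are always normalized by $h$. We call $\W^{(\bJ)}$ \emph{plain} if $\bJ\supset\bS$ and $|\bJ\setminus\bS|$ is bounded by an absolute constant. With $\ba_i=(W_{ik})_{k\notin\bJ}$, Schur's formula reads
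\begin{equation}\label{schur}
\RR_{\bJ\bJ}=(\W_{\bJ\bJ}-z-\Sigma)^{-1},\qquad\Sigma_{il}=\ba_i^T\RR^{(\bJ)}\ba_l.
\end{equation}
A bound involving an exponent $p$ or $q$ is asserted for each fixed value, provided that $\eps$ is small in terms of this value and $n$ is large. Only finitely many values are used, so $\eps$ is in the end an absolute constant.

\subsection{Entries of the Resolvent of a Plain Matrix}

\begin{lem}\label{qf}
Let $\W^{(\bJ)}$ be plain, $i,l\in\bJ$ and $\Gamma=1+\max_{j,k}|R^{(\bJ)}_{jk}|$. Let $\nu$ be the number of $k\notin\bJ$ with $\max(|W_{ik}|,|W_{lk}|)>n^{-1/5}$. Then $\Pr\{\nu\ge q\}\le Cn^{-q/5}$. On $\{\nu\le q\}$,
\[
|\Sigma_{il}-\delta_{il}m^{(\bJ)}|\le\eta_1+\tau_i\tau_l\Big(3\nu^2\eps^2\Gamma+\frac{\eta_2}{\min(\tau_i,\tau_l)^2}\Big),
\]
where, conditionally on $\W^{(\bJ)}$ and for any $\eps\le1$,
\[
\|\eta_1\|_p\le C\Big(\frac{\im m^{(\bJ)}}{nv}\Big)^{1/2},\qquad\|\eta_2\|_p\le C\Big(\frac1{nv}+n^{-2/5}\Gamma\Big).
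\]
\end{lem}

\begin{proof}
Each $k$ is counted by $\nu$ independently, with probability at most $Cn^{-6/5}$. This gives the first claim. Condition on the set of these $k$, and split each of the two rows into its part on this set and the remaining part $\ba'$. The coordinates of $\ba'$ are bounded by $\tau=n^{-1/5}$. They have means $O(n^{-7/5})$ and second moments $h+O(n^{-8/5})$. By \eqref{ros} and \eqref{ward}, the variables $\xi_k=(\RR^{(\bJ)}\ba_l')_k$ satisfy
\[
\|\xi_k\|_p\le C\big((\Gamma/nv)^{1/2}+\tau\Gamma\big).
\]
The form in the two large parts is at most $\nu^2\eps^2\tau_i\tau_l\Gamma$. There are $2\nu$ mixed terms. Each is bounded by $\eps\tau_i|\xi_k|\le\tau_i\tau_l(\eps^2\Gamma+\tau_l^{-2}|\xi_k|^2/\Gamma)$, or by the same expression with $i$ and $l$ exchanged.

It remains to treat the form in $\ba_i',\ba_l'$. The mean vectors have length $O(n^{-9/10})$, so centring costs $O(1/nv)$ in $L^p$. By Rosenthal's inequality, the diagonal part differs from $\delta_{il}m^{(\bJ)}$ by $O(\tau^2\Gamma)$ in $L^p$. For the off-diagonal part we decouple \cite{dlP} if $i=l$, and apply \eqref{ros} twice. This gives the bound
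\[
C\big((\im m^{(\bJ)}/nv)^{1/2}+\tau(\Gamma/nv)^{1/2}+\tau^2\Gamma\big).
\]
The middle term is at most $1/nv+\tau^2\Gamma$.
\end{proof}

\begin{lem}\label{plain}
The resolvent of a plain matrix has the following properties.

{\rm(a)} For $\delta>0$, with probability at least $1-Cn^{-q}$, we have $\max_{i,l}|R_{il}|\le4\max(1,n^\delta/nv)$ for all $v$.

{\rm(b)} For $|\bI|\le3$, let $\Gamma_\bI$ be the supremum of $1+\|\RR_{\bI\bI}\|$ over all values of $\W_{\bI\bI}$ with entries in $[-\eps,\eps]$. Then $\|\Gamma_\bI\|_p\le C$.
\end{lem}

\begin{proof}
(a) Take a grid of mesh $n^{-5}$ in $n^{\delta-1}\le v\le1$. By Lemma \ref{qf}, outside an event of probability $Cn^{-q}$, we have $\|\W_{\bI\bI}-\Sigma+m\|\le3\eps$ at all grid points and for all $|\bI|\le2$ whose minor has $\Gamma\le3$. Here $\Sigma$ refers to the set $\bI$.

The condition $\Gamma\le3$ is trivial at $v=1$. It also holds whenever $\max|R_{il}-s\delta_{il}|\le\frac1{100}$, because $|s|\ge\frac14$ and $R^{(k)}_{il}=R_{il}-R_{ik}R_{kl}/R_{kk}$. In either case \eqref{schur} gives $\|1+(z+m)\RR_{\bI\bI}\|\le C\eps$. Hence $|P|\le C\eps$, and \eqref{stab} yields $\max|R_{il}-s\delta_{il}|\le C\sqrt\eps\le\frac1{200}$. Since $\RR$ is $n^2$-Lipschitz in $v$, this propagates down the grid. For smaller $v$ use \eqref{mono}.

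(b) Apply (a) with $\delta=\min(\frac1{30},\frac1{5q})$. If $nv\ge n^\delta$, then $\Gamma\le5$ outside the exceptional event. If $nv<n^\delta$, then $\Pr\{\nu>0\}\le C(nv)^{-q}$. So, in the notation of Lemma \ref{qf},
\begin{equation}\label{nu}
\Pr\{\nu\le5q,\ \ 3\nu^2\eps^2\Gamma\le\eps/10,\ \ \Gamma\le5n^{1/30}\}\ge1-C(nv)^{-q}.
\end{equation}
Together with that lemma, this gives for $|\bI|\le3$
\begin{equation}\label{conc}
\Pr\{|m|\le10,\ \|\Sigma-m\|>\eps\}\le C(nv)^{-q}.
\end{equation}

Let $\mathcal G_v$ be the event that $|m-s|\le\frac18$ at all heights $2^kv\le1$ with $k\ge1$. On $\mathcal G_v$ we have $|m|\le10$ at height $v$, by \eqref{mono}. By \eqref{conc}, \eqref{schur} and $|z+s|\ge1$, the part of $\mathcal G_v$ on which $|R_{ii}|>2$ at height $2^kv$ has probability at most $C(2^knv)^{-q}$. By descent (Section \ref{s72}), $\E1_{\mathcal G_v}|R_{ii}|^2\le C$ at height $v$.

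Moreover, on $\mathcal G_v$ and outside probability $C(nv)^{-q}$, we have $|1+(z+m)R_{ii}|\le2\eps|R_{ii}|\le20\eps$. Averaging over $i$ and using the Cauchy--Schwarz inequality, we get
\[
\E1_{\mathcal G_v}(|P|-21\eps)_+\le C(nv)^{-q/2}.
\]
By \eqref{stab}, $\Pr(\mathcal G_v\setminus\mathcal G_{v/2})\le C(nv)^{-q/2}$. Sum this over the heights and use \eqref{conc} again. It follows that $\|\Sigma-s\|\le\frac14$ outside probability $C(nv)^{-q/2}$. In that case $\|\RR_{\bI\bI}\|\le2$ for every allowed value of $\W_{\bI\bI}$. A second descent proves (b).
\end{proof}

\subsection{The Key Lemma}

Let $\partial_{il}$ be the derivative in the direction $e_ie_l^T+e_le_i^T$. Let $\M=\M(\W)$ be a smooth function whose values are complex symmetric matrices commuting with $\W$. Assume that $\M(O\W O^T)=O\M(\W)O^T$ for all orthogonal $O$. Let $\rho\le\gamma\le\sqrt\rho$. For $\bI\subset\bS^c$ with $|\bI|\le3$, put
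\[
\bJ=\bS\cup\bI,\qquad\alpha=\max_{j\in\bS,\,i\in\bI}|W_{ji}|,\qquad\omega=1+\frac\alpha\gamma,\qquad
\omega_i=\begin{cases}\gamma^{-1},&i\in\bS,\\ \omega,&i\in\bI.\end{cases}
\]
We call $\M$ \emph{$(\gamma,\Phi)$-regular} if the following holds for every admissible law and every such $\bI$. There is a function $\Omega$ of the entries outside $\bJ^2$, with $\|\Omega\|_{30/29}\le\Phi$, such that
\begin{equation}\label{reg}
|\partial_{i_1l_1}\cdots\partial_{i_kl_k}M_{i_0l_0}|\le\Omega\prod_{r=0}^k\omega_{i_r}\omega_{l_r},\qquad k\le5,\quad i_r,l_r\in\bJ,
\end{equation}
for all values of $\W_{\bJ\bJ}$ that have $\W_{\bS\bS}=\B$ and obey the first bound in \eqref{adm}. We write $M_{uu}=u^T\M u$ and $M_{iu}=(\M u)_i$.

\begin{lem}\label{key}
Let $H$ be a weight and let $\M$ be $(\gamma,\Phi)$-regular. Put
\[
\mathcal D(\M)=h\Tr\W\M-h^2\sum_{i,l}\partial_{il}M_{il}-h\Tr\B\M_{\bS\bS}.
\]
Then
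\begin{equation}\label{k1}
|\E H\mathcal D(\M)|\lesssim\Phi\fe,\qquad\fe=h+h^{3/2}\rho^{1/2}\gamma^{-4}.
\end{equation}
Let $u$ be a unit vector supported on $\bS$ with $\B u=tu$, and put
\[
\mathcal D_t(\M)=(1+t^2)M_{uu}-t(\W\M)_{uu}-h\Tr\M.
\]
If $\M$ and $\W\M$ are $(\sqrt\rho,\Phi)$-regular, then
\begin{equation}\label{k2}
|\E H\mathcal D_t(\M)|\lesssim\Phi(1+|t|)(n\rho)^{-1/2}.
\end{equation}
\end{lem}

\begin{proof}
Let $\Phi=1$ and put $d_{il}(f)=\E H(W_{il}f-h\partial_{il}f)$. The off-diagonal entries of $\W_{\bJ\bJ}$ are independent of $(H,\Omega)$, so the expectations below factorize. We have $\E\alpha^p\lesssim h^{p/2}$ for $p\le4$ and $\E\alpha^p\lesssim h^2\rho^{p/2-2}$ for $p\ge4$. Since $h\le\rho^3$ and $\rho\le\gamma\le\sqrt\rho$, it follows that
\begin{equation}\label{al}
h\,\E\omega^{12}+h^{1/2}\,\E\big[(\alpha/\gamma)^2+(\alpha/\gamma)^8\big]+\gamma^{-3}\,\E(\alpha^3+h^{3/2})\omega^3\lesssim\fe.
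\end{equation}
For $i\ne l$, regard $f$ as a function of $\xi=W_{il}$. Taylor's formula gives
\begin{align}
d_{il}(f)={}&\E\xi\cdot\E Hf(0)+(\E\xi^2-h)\,\E Hf'(0)+(\tfrac12\E\xi^3-h\E\xi)\,\E Hf''(0)\notag\\
&+O\Big(\E|H|(\xi^4+h\xi^2)\sup_{|\xi'|\le|\xi|}|f'''(\xi')|\Big).\label{tay}
\end{align}

\emph{Proof of \eqref{k1}.} Let $f=M_{il}$ with distinct $i,l\notin\bS$. All terms of \eqref{tay} except the third are $\lesssim h^2\E\omega^8\lesssim h\fe$. For the third, note that $f''(0)$ changes sign if all $W_{ik}$, $k\ne i$, change sign, while $H$ is unchanged. We change these signs one at a time. The intermediate laws are admissible, and the terms of even order in $W_{ik}$ cancel.

For $k\notin\bS$, a change therefore costs $\lesssim h^{3/2}\E\omega^{12}$. For $k\in\bS$, the linear term costs $\lesssim h^{3/2}\gamma^{-1}\E\omega^7$. The remainder is at most $C\Omega\omega^6\min(\theta,\theta^2)$ with $\theta=\alpha\omega/\gamma$, hence at most $C\Omega[(\alpha/\gamma)^2+(\alpha/\gamma)^8]$. Summing over $k$ and using \eqref{al}, we get $|\E Hf''(0)|\lesssim h^{-1/2}\fe$. Thus $|d_{il}(M_{il})|\lesssim h\fe$.

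For $i=l\notin\bS$, compare $M_{ii}$ with its value at $W_{ii}=0$. By \eqref{weight}, $|d_{ii}(M_{ii})|\lesssim h\E\omega^4\lesssim\fe$.

For $i\in\bS$ and $l\notin\bS$, stop the expansion one order earlier. Since $|\E\xi|+|\E\xi^2-h|\lesssim h^{3/2}$, the last term of \eqref{al} gives $|d_{il}(M_{il})|\lesssim\fe$.

Finally, the pairs in $\bS^2$ contribute $\lesssim h^2\gamma^{-4}\le\fe$ to $\E H\mathcal D(\M)$, and every other pair contributes $h\,d_{il}(M_{il})$. This proves \eqref{k1}.

\emph{Proof of \eqref{k2}.} Now $\gamma=\sqrt\rho$, $\omega\le2$ and $\fe\le2h$. Put $A=\M uu^T-uu^T\M$ and $\Xi=[A,\W]$. Then $\Tr\W\Xi=0$.

The sum $\sum_{i,l}\partial_{il}\Xi_{il}$ is twice the trace of the map $E\mapsto[A,E]+[dA(E),\W]$ on symmetric matrices. The first summand has trace zero. The second has the same trace as the map $Y\mapsto dA([Y,\W])$ on antisymmetric matrices. By equivariance, $dA([Y,\W])=[Y,\M]uu^T-uu^T[Y,\M]$. In the basis $Y=e_ie_l^T-e_le_i^T$ this trace is
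\[
\sum_{i,l}\big(M_{lu}-\delta_{il}M_{iu}-M_{ii}u_l+M_{il}u_i\big)u_l=nM_{uu}-\Tr\M.
\]
Write $\W u=tu+a$, where $a$ is supported outside $\bS$. Then $\Tr\B\Xi_{\bS\bS}=2t^2M_{uu}-2t(\W\M)_{uu}$. We arrive at the identity
\begin{equation}\label{rot}
2\E H\mathcal D_t(\M)=-\sum_{(i,l)\notin\bS^2}d_{il}(\Xi_{il})+h\sum_{i,l\in\bS}\E H\partial_{il}\Xi_{il}.
\end{equation}

For $i,l\notin\bS$ we have $\Xi_{il}=M_{iu}a_l+a_iM_{lu}$. The first summand is odd in the $i$th row and the second in the $l$th row. The estimates above therefore apply to each, with an extra factor $\gamma^{-1}\E|a_l|\lesssim(n\rho)^{-1/2}$, respectively $\gamma^{-1}\E|a_i|$. These pairs, including $i=l$, contribute $\lesssim(n\rho)^{-1/2}$.

For $i\in\bS$ and $l\notin\bS$ we have $\Xi_{il}=M_{iu}a_l+u_i(t\M-\W\M)_{lu}$. Here $|a_l|\le\gamma$, and $a_l$ is linear in the entries $W_{jl}$, $j\in\bS$. Hence $\Xi_{il}$ obeys the bounds \eqref{reg} for $M_{il}$, up to a factor $\lesssim1+|t|$. It is odd in the $l$th row. Changing the signs in that row gives $|\E Hf''(0)|\lesssim(1+|t|)h^{1/2}\gamma^{-3}$ for $f=\Xi_{il}$. By \eqref{adm}, every term of \eqref{tay} is then $\lesssim(1+|t|)h^2\gamma^{-4}$. These pairs and the last sum in \eqref{rot} contribute $\lesssim(1+|t|)h\rho^{-2}$. Since $h\rho^{-2}\le(n\rho)^{-1/2}$, this proves \eqref{k2}.
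\end{proof}

The proof of \eqref{k1} also applies to a plain matrix, with $\bS=\emptyset$, $\omega=1$ and $\fe=h$. For $H=1$ it needs only $\E\Omega\le\Phi$.

\subsection{Entries of the Resolvent of an Admissible Matrix}

\begin{lem}\label{loc}
{\rm(a)} For a plain matrix and $v_0\le v\le1$, we have $\|m-s\|_p\lesssim(nv)^{-1}$.

{\rm(b)} Let $v=v_0$ and $\bJ=\bS\cup\bI$ with $|\bI|\le3$. Then $\|\im\Sigma_{ii}\|_p\lesssim\rho$ for $i\in\bJ$, and $\|\Sigma_{ji}\|_{13}\lesssim\rho$ for $j\in\bS$, $i\in\bI$.
\end{lem}

\begin{proof}
(a) Put $\psi=(nv)^{-1}\le\Theta$ and $\Pi=\psi(\Theta+|P|^{1/2})\le2(|P|+\psi\Theta)$. Since $(z+2m)^2=4P+z^2-4$, we have $2\psi\im m\le\psi|z+2m|\le2\Pi$. By \eqref{ward}, derivatives of order $k\ge1$ in the entries of $\W_{\bI\bI}$ are $O(\psi\Gamma_\bI^k)$ for $m$, and hence $O(\Pi\Gamma_\bI^k)$ for $P$. A change of $\W_{\bI\bI}$ moves $m$ by $O(\psi)$, so it changes $|P|+\psi\Theta$ by a bounded factor.

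Let $\mathcal P$ be the supremum of $\|P\|_{2p}$ over all plain laws on the given index set. Let $f=P^{p-1}\overline P^p$ and $\M=f\RR$. By Lemma \ref{plain}(b) and H\"older's inequality, \eqref{k1} applies with $H=1$ and $\Phi=C(\mathcal P+\psi\Theta)^{2p-1}$. We have
\[
\mathcal D(\M)=f\,(P+hm'+O(Kh))-h^2\sum_{i,l} R_{il}\partial_{il}f.
\]
Here $|hm'|\le\psi\im m$. Since $\partial_{il}m=-2h(\RR^2)_{il}$ and $h^3\Tr|\RR|^3\le\psi^2\im m$, the last sum is $O(\Pi^2|P|^{2p-2})$. As $h\le\psi\Theta$, we obtain
\[
\mathcal P^{2p}\lesssim\psi(\Theta+\mathcal P^{1/2})(\mathcal P+\psi\Theta)^{2p-1}.
\]
Hence $\mathcal P\lesssim\psi\Theta$, and (a) follows from \eqref{stab}.

(b) At $v=v_0\le\rho^2$, part (a) gives $\|\im m\|_p\lesssim\rho$ for plain matrices. Let $\RR'$ be a plain resolvent and let $\ba$ be one of the deleted rows. By \eqref{ros} and \eqref{ward},
\begin{equation}\label{imq}
\big\|v\|\RR'\ba\|^2\big\|_p\lesssim\rho+h^{1/p}\max_l\|\im R'_{ll}\|_p.
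\end{equation}
For a plain matrix, $\im R_{ii}=|R_{ii}|^2v(1+\|\RR^{(i)}\ba_i\|^2)$. By Lemma \ref{plain}(b) and H\"older's inequality,
\[
\|\im R_{ii}\|_p\lesssim\rho+h^{1/(p+1)}\max_l\|\im R_{ll}^{(i)}\|_{p+1}.
\]
Iterate this $p$ times. Since $\sum_{k=p+1}^{2p}k^{-1}\ge\frac12$ and $h^{1/2}\le\rho$, we get $\|\im R_{ii}\|_p\lesssim\rho$. Now \eqref{imq} gives the first claim. Also, by \eqref{ros},
\begin{equation}\label{lin}
\E|(\RR'\ba)_k|^p\lesssim\rho^p+h^2\sum_l\E|R'_{kl}|^p.
\end{equation}
For $p=14$ this is $\lesssim\rho^{14}+h$. Since $R_{ik}=-R_{ii}(\RR^{(i)}\ba_i)_k$, the off-diagonal entries of any plain resolvent satisfy $\E|R_{ik}|^{13}\lesssim\rho^{13}+h^{13/14}$. So for $p=13$ the right side of \eqref{lin} is $\lesssim\rho^{13}+h^{27/14}$. Finally, apply \eqref{ros} to $\Sigma_{ji}$ as a linear form in $\ba_j$, whose coordinates are bounded by $\sqrt\rho$. Using \eqref{imq} and $h\le\rho^3$, we get
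\[
\E|\Sigma_{ji}|^{13}\lesssim\rho^{13}+h\rho^{9/2}(\rho^{13}+h^{27/14})\lesssim\rho^{13}.\qedhere
\]
\end{proof}

\begin{lem}\label{ent}
Let $\W$ be admissible, $\bJ=\bS\cup\bI$ with $|\bI|\le3$, and $\gamma^2=\rho\min(1,v/v_0)$. There is a function $\Omega\ge1$ of the entries outside $\bJ^2$, with $\|\Omega\|_{25/2}\lesssim1$, such that for all allowed values of $\W_{\bJ\bJ}$,
\[
|R_{il}|\le\Omega^2\omega_i\omega_l,\qquad i,l\in\bJ.
\]
If $v\ge v_0$, then also $\|tR_{uu}\|_p\lesssim\rho^{-1}$ for every unit eigenvector $u$ of $\B$ with eigenvalue $t$.
\end{lem}

\begin{proof}
Let first $v\ge v_0$. Let $\DD$ be the diagonal matrix with entries $\Theta^{1/2}$ on $\bS$ and $1$ on $\bI$, so that $\sum_i\tau_i^2/D_{ii}^2\le4$. We estimate $\DD^{-1}(\Sigma-s)\DD^{-1}$ by Lemma \ref{qf}. On the events in \eqref{nu}, the terms with $\nu^2$ contribute at most $\eps$ to its norm. By Lemma \ref{loc}(a) and $\rho\ge n^{-1/3}$, the other terms, including $m^{(\bJ)}-s$, have $L^p$ norms $\lesssim(nv\rho)^{-1/30}$ on these events. Hence
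\[
\Pr\{\|\DD^{-1}(\Sigma-s)\DD^{-1}\|>\tfrac1{12}\}\lesssim(v/v_0)^{-q}.
\]
Extend $\B$ by zero to $\bJ$. Then $\|\DD^{-1}(\W_{\bJ\bJ}-\B)\DD^{-1}\|\le4\eps$, and $\|\DD(\B-z-s)^{-1}\DD\|\le3$ by \eqref{stab}. Outside the exceptional event, \eqref{schur} and a Neumann series give
\begin{equation}\label{blk}
\|\DD\RR_{\bJ\bJ}\DD\|\le6,\qquad\|\RR^{(\bS)}_{\bI\bI}\|\le2,\qquad|tR_{uu}|\le\frac{2|t|}{|t-z-s|}\le\frac C\rho.
\end{equation}
By descent, these bounds, with $\rho$ in place of $\Theta$, hold everywhere up to a factor whose $L^p$ norm is $\lesssim1$. Indeed, the exceptional event occurs at all heights up to $1$ only with probability $\lesssim n^{-2q/3}$. In that case a factor $Cn^2$ suffices, since $tR_{uu}=1+zR_{uu}-a^T\RR u$ with $a=\W u-tu$. This settles the case $v\ge v_0$.

At $v=v_0$, formula \eqref{schur} gives
\[
\im R_{ii}\le(v+\Tr\im\Sigma)\sum_{l\in\bJ}|R_{li}|^2,\qquad
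\RR_{\bS\bI}=-\RR_{\bS\bS}(\W_{\bS\bI}-\Sigma_{\bS\bI})\RR^{(\bS)}_{\bI\bI}.
\]
By Lemma \ref{loc}(b), $\im R_{ii}\le\Omega^2\rho(1+\alpha/\rho)^2$ for $i\in\bI$, and $\im R_{jj}\le\Omega^2/\rho$ for $j\in\bS$, where $\|\Omega\|_{25/2}\lesssim1$.

Now let $h\le v\le v_0$, so that $\rho\le v/v_0\le1$. The last two bounds imply $(v_0/v)\im R_{ii}(x+\ii v_0)\le\Omega^2\omega_i^2$ for all $i\in\bJ$. The claim follows from \eqref{mono}.
\end{proof}

\section{Proof of Theorem \ref{st}}\label{s6}

\subsection{Equations for a Ratio of Characteristic Polynomials}
For each eigenvalue $t$ of $\B$ put $c_t=t/(1+t^2-tx)$. Since $1+t^2-tx=(t-x/2)^2+\rho^2$,
\begin{equation}\label{ct}
(1+|t|)|c_t|\le C\rho^{-2},\qquad|c_t(t-x/2)|\le C\rho^{-1}.
\end{equation}
Define
\[
\beta=h\sum_tc_t,\qquad\sigma^2=\rho^2-h\sum_tc_t\Big(t-\frac x2\Big)-\frac{\beta^2}4-\frac h2,\qquad\vk=-\frac{h(x-\beta)}{2\sigma^3}.
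\]
For large $A_0$ we have $\rho/2\le\sigma\le2\rho$, $|\sigma-\rho|\lesssim\vartheta(x)$ and $|\vk|\le C/N$.

From now on $\zeta,w,z$ are local variables, and we write $\hat\zeta=x+h\zeta/\sigma$. Put
\begin{align*}
\fm(\zeta)&=\sigma^{-1}\big(m(\hat\zeta)+\tfrac12(\hat\zeta-\beta)\big),\\
\Psi(w,z)&=\exp\int_w^z\fm\,d\zeta=\frac{\det(\W-\hat w)}{\det(\W-\hat z)}\,e^{\frac n4((\hat z-\beta)^2-(\hat w-\beta)^2)}.
\end{align*}
With $\fm[\zeta,w]=(\fm(\zeta)-\fm(w))/(\zeta-w)$, define
\[
\mathcal L(\zeta,w,z)=\Psi\cdot\big(\fm(\zeta)^2+\fm'(\zeta)+1+\vk\zeta-2\fm[\zeta,w]+2\fm[\zeta,z]\big).
\]
Let $\M=\Psi\RR(\hat\zeta)$. We have $\sum_{i,l}\partial_{il}R_{il}=-(\Tr\RR)^2-\Tr\RR^2$ and $\partial_{il}\Psi=2(R_{il}(\hat w)-R_{il}(\hat z))\Psi$. Therefore
\[
\mathcal D(\M)=\Psi\Big(1+\hat\zeta m+m^2+hm'-2hm[\hat\zeta,\hat w]+2hm[\hat\zeta,\hat z]-h\sum_ttR_{uu}\Big).
\]
Here $u$ runs over an orthonormal eigenbasis of $\B$, and omitted arguments are $\hat\zeta$. Substituting the definitions of $\beta,\sigma,\vk$, we obtain
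\begin{equation}\label{dec}
\mathcal L=\frac{\mathcal D(\M)}{\sigma^2}+\frac h{\sigma^2}\sum_tY_t+\frac{h^2\zeta^2}{4\sigma^4}\Psi,
\end{equation}
where
\begin{equation}\label{Y}
Y_t=\Psi\big(tR_{uu}-c_t(m+t)\big)=c_t\mathcal D_t(\M)+c_t(\hat\zeta-x)\,tM_{uu}.
\end{equation}

We compare $\fm$ with $\fm_0(\zeta)=\ii+\vk(\ii\zeta/2-1/4)$. Let $\Psi_0$ and $\mathcal L_0$ be formed from $\fm_0$ in the same way. Then $\mathcal L_0=\vk^2(\ii\zeta/2-1/4)^2\Psi_0$ and $|\Psi_0(\ii y',\ii y)|=e^{y'-y}$. Put
\begin{gather*}
Z=\E H(\Psi-\Psi_0),\qquad U=\E H(\fm'(z)\Psi-\fm_0'(z)\Psi_0),\\
r=w-z,\qquad T=\pw+\pz,\qquad V=TZ/r.
\end{gather*}
These functions are analytic for $w\in\mathbb C$ and $\im z>0$, and $Z(z,z)=0$. Let $e_1$ and $e_2$ be the values of $\E H(\mathcal L-\mathcal L_0)$ at $\zeta=w$ and $\zeta=z$. Let $e_3$ be its $\zeta$-derivative at $\zeta=z$. From $\pw\Psi=-\fm(w)\Psi$, $\pz\Psi=\fm(z)\Psi$ and $T\Psi/r=-\fm[w,z]\Psi$ we get the closed system
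\begin{equation}\label{sys}
\begin{aligned}
e_1&=(\pw^2+1+\vk w)Z-2V,\\
e_2&=(\pz^2+1+\vk z)Z+2V+2U,\\
e_3&=2\pz U+\vk Z+2(U+V)/r.
\end{aligned}
\end{equation}

\subsection{Estimation of $e_1,e_2,e_3$}
We evaluate at points $(w,z)=(\ii y',\ii y)$ with $|y'|\le y\le N^{2/3}$. The symbol $\nabla^k$, $k\le10$, stands for either of two kinds of derivative of order $k$: one in $(w,z)$ taken after setting $\zeta=w$, or one in $(\zeta,w,z)$ evaluated at $\zeta=z$. The next lemma shows that only the resolvent at $\hat z$ matters, even if $w$ is real.

\begin{lem}\label{an}
Put $\Upsilon=|\fm(z)|+1/y$, and suppose that $|R_{il}(\hat z)|\le\varpi_i\varpi_l$ for $i,l\in\bJ$. Then $|\nabla^kM_{uu}|\le C\Upsilon^k|R_{uu}(\hat z)|$. For $p\le5$ and indices in $\bJ$,
\[
|\partial_{i_1l_1}\cdots\partial_{i_pl_p}\nabla^kM_{i_0l_0}|\le C\Upsilon^k\prod_{j=0}^p\varpi_{i_j}\varpi_{l_j}.
\]
The same holds for $\Psi$ in place of $M_{i_0l_0}$, without the factor $j=0$.
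\end{lem}

\begin{proof}
We have $\fm(\zeta)=\sum_j(x_j-\zeta)^{-1}+b_0+b_1\zeta$, with real $x_j,b_0$ and $b_1>0$. Apply $\log\xi\le\xi-1$ to each factor $|x_j-w'|^2/|x_j-z|^2$. This gives, for any $w'\in\mathbb C$,
\[
\log|\Psi(w',z)|^2\le-2\re w'\,\re\fm(z)+(|w'|^2-y^2)\im\fm(z)/y.
\]
Also $|\fm|\le C|\fm(z)|$ within distance $y/2$ of $z$. Hence $|\Psi(w',z')|\le C$ on the polydisc of radius $1/(2\Upsilon)$ about $(w,z)$. A real perturbation of $\W$ of bounded rank changes $\fm(z)$ by $O(1/y)$. So the same bound holds for all such perturbations.

The perturbation $\delta uu^T$ multiplies $\Psi$ by $(1+\delta R_{uu}(\hat w'))/(1+\delta R_{uu}(\hat z'))$. Letting $\delta\to\infty$, we get $|\Psi R_{uu}(\hat w')|\le C|R_{uu}(\hat z')|$. The first claim follows from \eqref{mono} and Cauchy's estimates.

Next take $\Delta=\sum_{j=0}^p\delta_j(e_{i_j}e_{l_j}^T+e_{l_j}e_{i_j}^T)$ with $|\delta_j|\le c/(\varpi_{i_j}\varpi_{l_j})$ and $c$ small. By \eqref{mono}, $|\det(1+\Delta\RR(\hat z'))-1|\le\frac12$, also for complex $\delta_j$. The product of this determinant and $\Psi(w',z';\W+\Delta)$ is a polynomial of degree at most two in each $\delta_j$. It is bounded for real $\delta_j$, and hence for complex $\delta_j$ in the same range. Thus $\Psi$ is bounded on a polydisc in all the variables. On it the relevant entries of the perturbed resolvent near $\hat z$ are at most $C\varpi_i\varpi_l$. Cauchy's estimates give the remaining claims. For $\zeta=w$ we use the identity $2M_{il}=\partial_{il}\Psi+2R_{il}(\hat z)\Psi$.
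\end{proof}

The height $\im\hat z$ equals $yv_0$ up to a factor $2$, which is harmless by \eqref{mono}. It is at most $2\rho^2$, so $|\hat z^2-4|^{1/2}\le C\rho$. By Lemma \ref{loc}(a), interlacing and \eqref{mono}, we have $\|\Upsilon\|_p\lesssim\max(1,1/y)$. This remains true for the supremum over $\W_{\bJ\bJ}$. In Lemma \ref{ent}, $\|\Omega^{12}\|_{25/24}\lesssim1$, and $\frac{25}{24}>\frac{30}{29}$. Hence Lemmas \ref{ent} and \ref{an}, together with \eqref{mono}, show that $\nabla^k\M$ and $\W\nabla^k\M$ are $(\gamma,\Phi)$-regular in each of these cases:
\begin{align}
&\gamma=\sqrt\rho,&&\Phi\lesssim\max(1,1/y)^{k+6};\label{c1}\\
&\gamma=\sqrt{\rho y},&&\Phi\lesssim y^{-k}\quad\text{if }\rho\le y\le1;\label{c2}\\
&\gamma=\rho,&&\Phi\lesssim y^{-k}(\rho/y)^6\quad\text{if }y\le\rho.\label{c3}
\end{align}

\emph{The range $y\ge1$.} Here $|\nabla^kZ|\lesssim1$. Apply Lemma \ref{key} and \eqref{c1} to \eqref{dec}, using the second form of \eqref{Y}. By \eqref{ct}, the term $\mathcal D(\M)$ contributes $\lesssim\rho/N$ and the terms $\mathcal D_t(\M)$ contribute $\lesssim N^{-3/2}$. By Lemmas \ref{ent} and \ref{an}, the terms $tM_{uu}$ contribute $\lesssim y/N^2$. Thus
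\begin{equation}\label{big}
|\nabla^k\E H(\mathcal L-\mathcal L_0)|\lesssim\eta+y^2N^{-2},\qquad\eta=\rho N^{-1}+N^{-4/3}.
\end{equation}

\emph{The range $\rho\le y\le1$, with $w=z$.} By \eqref{k1} and \eqref{c2}, the first term of \eqref{dec} contributes $\lesssim y^{-k}(\rho/N+N^{-3/2}\rho y^{-2})$. By \eqref{k2} and \eqref{c1}, the terms $Y_t$ contribute $\lesssim y^{-k-6}N^{-3/2}$.

For small $y$ we need a second bound for $Y_t$. Let $d$ be the minimum of $1$ and the distance from $\ii y$ to the poles $x_j$ of $\fm$. Compare with height $1$ by \eqref{mono}, and use \eqref{ct} and Lemma \ref{ent}. For $|\zeta-\ii y|\le y/2$ this gives
\[
|tR_{uu}|+|c_t(m+t)|\le\frac{\Omega'}{\rho d},\qquad\|\Omega'\|_p\lesssim1.
\]
Moreover $d^{-2}\le1+\im\fm(\ii y)/y$. Put $\mathcal Q=1+\sup_{\rho\le y\le1}\E\im\fm(\ii y)$, which is finite. Then $\|1/d\|_2\le(\mathcal Q/y)^{1/2}$. By the first form of \eqref{Y} and Cauchy's estimates, the terms $Y_t$ contribute $\lesssim y^{-k}N^{-1}(\mathcal Q/y)^{1/2}$. Altogether,
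\begin{equation}\label{small}
|\nabla^k\E H(\mathcal L-\mathcal L_0)|\lesssim \frac{\epsilon(y)}{y^{k}},\qquad
\epsilon(y)=\frac\rho N+\frac{\rho}{N^{3/2}y^2}+\min\Big(\frac{\mathcal Q^{1/2}}{Ny^{1/2}},\frac1{N^{3/2}y^6}\Big).
\end{equation}

\emph{The range $y<\rho$, with $w=z$.} Use \eqref{c3} in place of \eqref{c2}, and $d(y)\ge(y/\rho)d(\rho)$. Then \eqref{small} holds with $\epsilon(y)=(\rho/y)^6\epsilon(\rho)$.

\subsection{Completion of the Proof}
By \eqref{big} and \eqref{small}, Proposition \ref{ode} of the Appendix applies to $Z$ and $U$ after division by $CK^C$. Since $\pw Z(z,z)=-\E H(\fm-\fm_0)(z)$, it gives
\begin{equation}\label{fin}
|\E H(\fm-\fm_0)(\ii y)|\lesssim\eta+\int_y^1\epsilon(y')\,dy',\qquad0<y\le1.
\end{equation}
For $1\le y\le2$ it gives the bound $\lesssim\eta$.

With $H=1$ and $y\ge\rho$, \eqref{fin} shows that $\mathcal Q\lesssim1+\mathcal Q^{1/2}$. Hence $\mathcal Q\lesssim1$. The minimum in \eqref{small} is at most the geometric mean of its arguments with weights $\frac{11}{12}$ and $\frac1{12}$. This is $\lesssim N^{-25/24}y^{-23/24}$. Therefore
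\[
\eta+\int_\rho^1\epsilon(y)\,dy+\rho\,\epsilon(\rho)\lesssim\rho N^{-1}+N^{-25/24}.
\]
For $v\le h$ take $y=\sigma nv\le2\rho$. Then $\sigma\im\fm(\ii y)=\im m(x+\ii v)+v/2$ and $\im\fm_0(\ii y)=1$. We conclude that
\[
|\E H(\im m(x+\ii v)-\sigma)|\lesssim(nv)^{-5}\Big(\frac1{n\rho}+\frac\rho{N^{25/24}}\Big).
\]
Since $|\sigma-\rho|\lesssim\vartheta(x)$, Theorem \ref{st} follows.\qed

\section{Appendix}

\subsection{Rosenthal's Inequality}
Let $\xi_l$ be independent centred random vectors in a Hilbert space and let $p\ge2$. Then
\[
\E\Big\|\sum_l\xi_l\Big\|^p\le C_p\Big(\Big(\sum_l\E\|\xi_l\|^2\Big)^{p/2}+\sum_l\E\|\xi_l\|^p\Big);
\]
see \cite{Ro,Pi}. We use it in the following form. Take at most $n$ independent real variables $a_l$ with $|a_l|\le\tau$, $\E a_l^4\le Ch^2$ and $|\E a_l|\le Ch$. Then, for fixed vectors $f_l$ and $p\ge4$,
\begin{equation}\label{ros}
\E\Big\|\sum_la_lf_l\Big\|^p\le C\Big(h\sum_l\|f_l\|^2\Big)^{p/2}+Ch^2\tau^{p-4}\sum_l\|f_l\|^p.
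\end{equation}
The means are absorbed in the first term by the Cauchy--Schwarz inequality.

\subsection{Auxiliary Bounds for Resolvent Matrices}\label{s72}
Let $z=x+\ii v$. The spectral theorem gives
\begin{equation}\label{ward}
\sum_k|R_{kl}|^2=v^{-1}\im R_{ll}.
\end{equation}
By interlacing, deleting $k$ rows and columns, or adding a real symmetric matrix of rank $k$, changes $m$ by at most $Ck/(nv)$.

Let $|\zeta-z|\le v$, and let $d$ be the minimum of $v$ and the distance from $\zeta$ to the spectrum. Then $|\lambda_j-z|\le2(v/d)|\lambda_j-\zeta|$ for all $j$. Hence, for real vectors $e,f$,
\begin{equation}\label{mono}
|R_{ef}(\zeta)-R_{ef}(z)|\le\frac{2v}d\big(\im R_{ee}(z)\,\im R_{ff}(z)\big)^{1/2},
\end{equation}
and likewise $|m(\zeta)-m(z)|\le2(v/d)\im m(z)$.

By \emph{descent} we mean the following use of \eqref{mono}. Suppose that bounds $|R_{il}|\le\varpi_i\varpi_l$ on some block hold at height $2^kv$ outside an event of probability $A2^{-kq}$, for each $k$. Take the least $k$ for which they hold. Then they hold at height $v$ with an extra factor $C2^k$. For $p<q$, the $p$th moment of this random factor is at most $C(1+A)$.

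For $|x|\le2$ we have $\re(z^2-4)\le0$. So $z+2s=\sqrt{z^2-4}$ has imaginary part at least $\Theta/\sqrt2$. Also $\Theta\ge\max(\rho,\sqrt v)$ and $P=(m-s)(z+m+s)$. Since $|m-s|\le|z+m+s|+\Theta$, we obtain, as in \cite{CMS},
\begin{equation}\label{stab}
|z+m+s|\ge\im(z+s)\ge\Theta/3,\qquad|m-s|\le3\min(|P|/\Theta,|P|^{1/2}).
\end{equation}

\subsection{Stability of the System \eqref{sys}}

\begin{prop}\label{ode}
Let $N$ be large, $N^{-4/3}\le\eta\le1$, and let $\vk$ be real with $|\vk|\le C/N$. Let $Z,U,e_1,e_2,e_3$ be analytic for $w\in\mathbb C$, $\im z>0$, and satisfy \eqref{sys} and $Z(z,z)=0$. Assume the following.

{\rm(i)} On $\mathbb G=\{(\ii y',\ii y):|y'|\le y,\ 1\le y\le N^{2/3}\}$, the derivatives of order $0,\dots,9$ are bounded by $1$ for $Z$, and by $\eta+y^2N^{-2}$ for $e_1,e_2,e_3$.

{\rm(ii)} At $(\ii y,\ii y)$ with $y\le1$, and for $k\le4$, the derivatives of order $k$ of $e_1,e_2$ and of order $k-1$ of $e_3$ are bounded by $y^{-k}\epsilon(y)$.

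Then $|\pw Z(\ii y,\ii y)|\le C\eta+C\int_{\min(y,1)}^1\epsilon(y')\,dy'$ for $0<y\le2$.
\end{prop}

\begin{proof}
If $f=rf_1$ with $f_1$ analytic, then
\begin{equation}\label{div}
f_1(w,z)=\int_0^1\pw f(z+\lambda r,z)\,d\lambda.
\end{equation}
So division by $r$ costs one derivative, both on $\mathbb G$ and on the diagonal.

\emph{Step 1: consequences of the system.} Put
\[
D=\pw-\pz,\qquad\mathcal A=\pw^2+1+\vk w,\qquad L=\mathcal AV,\qquad L_*=\frac{2\pz V-\vk Z}r,\qquad e_0=\frac{e_1-e_2}r.
\]
Applying $T$ to the first equation of \eqref{sys} gives
\begin{equation}\label{o1}
2\pz V-\vk Z=rL-Te_1,\qquad\text{that is,}\qquad L_*=L-Te_1/r.
\end{equation}
Subtracting the first two equations gives $2(U+V)/r=DV+\vk Z-e_0$. By the third equation the left side is analytic, and hence so is $e_0$. The third equation now reads
\[
e_3=r\pz(DV+\vk Z-e_0)-rL_*.
\]
Moreover $D(rL_*)=2\pz(DV+\vk Z)-\vk rV$ and $Dr=2$. Hence
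\begin{equation}\label{o2}
DL_*+\vk V=2r^{-2}(e_3+r\pz e_0).
\end{equation}
The analytic function $e_4=DL+\vk V$ therefore satisfies
\begin{equation}\label{o3}
r^2e_4=rDTe_1-2Te_1+2e_3+2r\pz e_0,\qquad r\mathcal AL=\mathcal ATe_1-2e_4-\vk e_1.
\end{equation}
The second identity is obtained by applying $\mathcal A$ to \eqref{o1}.

\emph{Step 2: the function $L$.} Put $N_1=N^{2/3}$. For $0\le c\le N_1/4$ consider the path
\[
(w,z)=(\ii(c-\lambda),\ii(c+\lambda)),\qquad c+1\le\lambda\le N_1/2.
\]
On it, $r=-2\ii\lambda$ and $d/d\lambda=-\ii D$. By (i), $V$ and $\pw V$ are $O(1/\lambda)$, while $L_*$ and $\pw L_*$ are $O(\lambda^{-2})$. The definitions of $L$ and $L_*$ give
\[
DV=\pw V-\frac r2L_*+O(N^{-1}),\qquad D\pw V=-V-\frac r2\pw L_*+L-\frac12L_*+O(N^{-1}).
\]
Combine these with \eqref{o1}, \eqref{o2} and the $w$-derivative of \eqref{o2}. For $\mathbf y=(L_*-\vk\pw V,\ \pw L_*+\vk V)^T$ we get
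\[
\frac{d\mathbf y}{d\lambda}=\vk\lambda\begin{pmatrix}0&-1\\1&0\end{pmatrix}\mathbf y+O\Big(\frac{|\mathbf y|}N+\frac1{N^2}+\frac\eta{\lambda^2}\Big).
\]
Since $\vk$ is real, the first term does not change $|\mathbf y|$. Integrating down from $\lambda=N_1/2$, we find
\[
|\mathbf y|\le C(N_1^{-2}+N_1N^{-2}+\eta)\le C\eta.
\]

Write $f\prec\xi$ if $|f|\le C\xi y^C$ on $\mathbb G$. For bounded $f$ and $\xi\ge\eta$, this needs checking only where $y\le N_1/4$. Suppose that
\begin{equation}\label{hyp}
Z,\ \pw Z,\ V,\ \pw V\prec\xi,
\end{equation}
and put $\xi'=\eta+\xi/N$. A point of $\mathbb G$ with $y\le N_1/4$ lies on a line as above, with $c=(y+y')/2$ and $\lambda=(y-y')/2$. The segment joining it to the point $\lambda=c+1$ stays in $\mathbb G$, at heights at most $3y$. By \eqref{o3} and \eqref{div}, $e_4,\pw e_4\prec\eta$. Integrate $DL=e_4-\vk V$ and its $w$-derivative along this segment. With the bound for $\mathbf y$ and \eqref{o1}, this gives $L,\pw L\prec\xi'$.

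\emph{Step 3: the functions $V$ and $Z$.} Put $V_\pm=\pw V\pm\ii V$. Then
\[
(\pw\mp\ii)V_\pm=L-\vk wV\prec\xi',
\]
and $\pz V_\pm\prec\xi'$ by \eqref{o1}. Integrate the derivative of $e^{\mp\ii w}V_\pm$ along $(\ii(y'\mp\lambda),\ii(y+\lambda))$, $0\le\lambda\le N_1-y$. The factor $e^{\mp\ii w}$ decays like $e^{-\lambda}$ on this path. Hence $V_\pm\prec\xi'$.

For $Z_\pm=\pw Z\pm\ii Z$ we now have
\[
(\pw\mp\ii)Z_\pm=2V+e_1-\vk wZ\prec\xi',\qquad TZ_\pm=V+rV_\pm\prec\xi'.
\]
The same argument, applied to $e^{-\ii r}Z_+$ along $(\ii(y'-\lambda),\ii(y+\lambda))$, gives $Z_+\prec\xi'$. On the diagonal, $Z_-=Z_+$. Integrating the $w$-derivative of $e^{\ii r}Z_-$ from $w=z$ down to $w=\ii y'$ gives $Z_-\prec\xi'$.

Thus \eqref{hyp} holds with $\xi'$ in place of $\xi$. Start from $\xi=1$ and apply Steps 2 and 3 twice. Since $N^{-2}\le\eta$, we obtain
\[
\mathbf x=(x_1,\dots,x_5):=(\pw Z,V,\pw V,L,\pw L)\prec\eta.
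\]
This proves the claim for $1\le y\le2$.

\emph{Step 4: the range $y<1$.} On the diagonal, $r=0$, $Z=0$ and $d/dy=\ii T$. By \eqref{o1} and the definitions of $V,L,e_4$,
\begin{align*}
Tx_1&=x_2,\\
Tx_2&=x_3-\tfrac12Te_1,\\
Tx_3&=\tfrac32x_4-(1+\vk z)x_2+\tfrac12\vk x_1-\tfrac12\pw Te_1,\\
Tx_4&=2x_5+\vk x_2-e_4,\\
Tx_5&=-2(1+\vk z)x_4+\vk x_3+2\mathcal AL-\pw e_4.
\end{align*}
The homogeneous system is the soft edge form of the fifth order equation for the GOE in \cite{WF}; we do not need this fact. By \eqref{o3}, \eqref{div} and (ii), the inhomogeneous term of the $k$th equation is at most $Cy^{1-k}\epsilon(y)$. The coefficient matrix is bounded and vanishes above its first superdiagonal. So the $(1,k)$ entry of the fundamental solution between heights $y'$ and $y$ is $O(|y'-y|^{k-1})$. Variation of constants gives
\[
|x_1(y)|\le C|\mathbf x(1)|+C\sum_{k=1}^5\int_y^1\Big(\frac{y'-y}{y'}\Big)^{k-1}\epsilon(y')\,dy',
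\]
which proves the proposition.
\end{proof}

\end{document}
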